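\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\renewcommand\P{{\mathcal P}}
\newcommand\fug{\operatorname{fug}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\FF{{\mathbb F}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{ex*}{Example}
\newcommand\rays{%
\draw[gray,dotted] (0,0) -- (3,0) -- (0,3) -- cycle;
\foreach\q in {0,1,2} \draw (0,\q) -- ++(-0.7,0);
\foreach\q in {1,2,3} \draw (\q,0) -- ++(0.7,-0.7);
\foreach\q in {0,1,2} \draw (\q,3-\q) -- ++(0,0.7);}

\title{Honeycombs for subgroups of abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zinn-Justin's honeycomb formula for Hall polynomials.
The fugacity of a vertex counts the subspaces of a finite vector space that meet two
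given subspaces trivially, and as a result the fugacity of a honeycomb counts subgroups
of a finite abelian $p$-group. Associativity, the hard part of the original proof, is
then automatic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hall--Littlewood polynomials and their products}
The \emph{Hall--Littlewood polynomials} $P^\lambda$, indexed by partitions with at most
$k$ parts, are a basis of the algebra $\Lambda_k$ of symmetric polynomials in $k$
variables over $\QQ(t)$; see \cite[Ch.~III]{Mac}. Our subject is the \emph{Hall
polynomials}, that is, the coefficients in
\[
P^\lambda P^\mu=\sum_\nu c^{\lambda,\mu}_\nu P^\nu .
\]

Every partition is given exactly $k$ parts, some of which may be zero. For $r\ge0$, let
$\lambda'_r$ be the number of parts of $\lambda$ that are at least $r$, and
$m_r(\lambda)=\lambda'_r-\lambda'_{r+1}$ the number that equal $r$. In particular
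$\lambda'_0=k$. Put $\varphi_a=(1-t)\cdots(1-t^a)$, and let
$\binom ab_t=\varphi_a/(\varphi_b\varphi_{a-b})$ if $0\le b\le a$ and $\binom ab_t=0$
otherwise.

We need only two facts about this basis \cite[III, (2.8) and (3.2)]{Mac}. For
$0\le m\le k$, the polynomial $P^{(1^m)}$ is the elementary symmetric polynomial $e_m$,
and one has the \emph{Pieri rule}
\begin{equation}\label{eq:pieri}
e_m P^\mu=\sum_{\nu:\ |\nu|=|\mu|+m}\ \prod_{r\ge1}
\binom{m_r(\nu)}{\nu'_r-\mu'_r}_{\!t}\ P^\nu .
\end{equation}

Fix $n\ge1$ and let $\P_{k,n}$ be the set of partitions with $k$ parts, all less than
$n$. The $e_m$ generate $\Lambda_k$, so by \eqref{eq:pieri} the $P^\lambda$ with
$\lambda\notin\P_{k,n}$ span an ideal. The quotient $\Lambda_{k,n}$ has basis
$(P^\lambda)_{\lambda\in\P_{k,n}}$ and structure constants $c^{\lambda,\mu}_\nu$.

\subsection{Honeycombs}
A \emph{honeycomb} \cite{KT,ZJ} gives each edge of the triangular lattice a nonnegative
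integer multiplicity. The six labels $\omega=(j,i,j',i',j'',i'')$ around each lattice
point must be \emph{balanced}:
\begin{equation}\label{eq:balance}
\begin{tikzpicture}[baseline=-3pt,scale=0.5]
\foreach\ang/\lab in {0/j,60/i,120/j',180/i',240/j'',300/i''}
{\draw (0,0) -- (\ang:1); \node at (\ang:1.45) {$\scriptstyle\lab$};}
\end{tikzpicture}
\qquad\qquad i'-j=i''-j'=i-j''.
\end{equation}
Outside an up-pointing triangle of side $n-1$ there are only half-lines. These leave the
North-West side going West, the North-East side going North-East, and the South side
going South-East. Their positions, counted from the left of each side and starting at
$0$, are the parts of the three \emph{boundaries} $\lambda,\mu,\nu\in\P_{k,n}$
respectively.

We shall work in coordinates. Let $(r,s)$ be the point $r$ steps East and $s$ steps
North-East of the bottom left corner of the triangle; it lies in \emph{row} $s$. A
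honeycomb with boundaries $\lambda,\mu,\nu$ is then an array
$(\omega_{r,s})_{r,s\ge0}$ of balanced labels which agree on shared edges,
\begin{equation}\label{eq:match}
i'_{r+1,s}=j_{r,s},\qquad j''_{r,s+1}=i_{r,s},\qquad i''_{r,s+1}=j'_{r+1,s},
\end{equation}
and satisfy the boundary conditions
\begin{align}
i''&=m_r(\nu), & j''&=0 && \text{if } s=0,\label{eq:S}\\
i'&=m_s(\lambda), & j'&=0 && \text{if } r=0,\label{eq:NW}\\
i=j''&=m_r(\mu), & j=j'=i'=i''&=0 && \text{if } r+s\ge n.\label{eq:NE}
\end{align}

The \emph{fugacity} of balanced labels $\omega$ is
\begin{equation}\label{eq:fug}
\fug(\omega)=\sum_{u=0}^{\min(i,i')}(-1)^u\,t^{j'u+u(u+1)/2}\,
\frac{\varphi_{i+j-u}}{\varphi_{i-u}\,\varphi_u\,\varphi_{i'-u}},
\end{equation}
and that of a honeycomb $H$ is $\fug(H)=\prod_{r,s}\fug(\omega_{r,s})$. An empty point,
or a point interior to a single line of any multiplicity, contributes $1$. The product
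may therefore be restricted to the vertices of $H$, as it is in \cite{ZJ}.

We give a new proof of the following result.

\begin{thm}[Zinn-Justin {\cite[Theorem~1]{ZJ}}]\label{thm:main}
For all $k,n\ge1$ and $\lambda,\mu,\nu\in\P_{k,n}$,
\[
c^{\lambda,\mu}_\nu=\sum_H\fug(H),
\]
where $H$ runs over the honeycombs with boundaries $\lambda,\mu,\nu$.
\end{thm}

\begin{ex*}
For $k=3$, $n=4$, $\lambda=\mu=(2,1,0)$ and $\nu=(3,2,1)$ there are two honeycombs:
\begin{center}
\begin{tikzpicture}[x={(0.8cm,0cm)},y={(0.4cm,0.693cm)}]
\rays
\draw (0,0) -- (1,0) -- (1,2) (2,0) -- (0,2) -- (0,3) (3,0) -- (2,1) -- (0,1);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[x={(0.8cm,0cm)},y={(0.4cm,0.693cm)}]
\rays
\draw (0,0) -- (2,0) -- (2,1) (1,0) -- (0,1) -- (0,3) (3,0) -- (1,2) -- (0,2);
\end{tikzpicture}
\end{center}
The six-valent vertex on the left has fugacity $1+t-t^2$, and all other vertices have
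fugacity $1$. Hence $c^{\lambda,\mu}_\nu=2+t-t^2$.
\end{ex*}

The proof in \cite{ZJ} follows the scheme of Knutson, Tao and Woodward \cite{KTW}: the
honeycomb product is shown to obey a Pieri rule and to be associative. Associativity
takes up most of that paper. It relies on a tensor calculus modelled on
$\mathfrak{sl}_4$, on transformations of basic hypergeometric series, and on three local
identities. More recently Gunna, Wheeler and Zinn-Justin \cite{GWZJ} obtained a
generalized honeycomb rule for the spin deformation of the $P^\lambda$, starting from
the Yang--Baxter equation for the higher spin weights of Bosnjak and Mangazeev.

Our proof is closer to the classical theory of Hall \cite{Hall} and Klein \cite{Klein},
and closest to Macdonald's count of the subgroups $N\subset M$ for which the types of all
$M/p^sN$ are prescribed \cite[II.4]{Mac}; see also \cite{GL} for related counts in the
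affine building. That Macdonald's formula should be related to honeycombs is already
suggested in \cite{ZJ}. We do not use the formula, but we take from its proof the ideas
of building a subgroup in layers and of using M\"obius inversion. Our layers are those of
the socle filtration, whose tableaux were studied by Kosakowska and Schmidmeier
\cite{KS}. What we add is a reading of all six labels as dimensions, and a count at a
single vertex which produces \eqref{eq:fug} exactly as it is written. No hypergeometric
transformation or Yang--Baxter equation is needed.

\subsection{Plan of proof}
Let $Z^{\lambda,\mu}_\nu\in\QQ(t)$ be the sum over honeycombs in
Theorem~\ref{thm:main}, and define a bilinear product on $\Lambda_{k,n}$ by
$P^\lambda\times P^\mu=\sum_\nu Z^{\lambda,\mu}_\nu P^\nu$.

Let $p$ be a prime. A group has \emph{type} $\lambda$ if it is isomorphic to
$\bigoplus_{\ell=1}^k\ZZ/p^{\lambda_\ell}\ZZ$. The groups with type in $\P_{k,n}$ are the
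abelian groups that have at most $k$ generators and are killed by $p^{n-1}$. This class
is closed under subgroups and quotients. Put
$\eta(\lambda)=\sum_{r\ge1}\binom{\lambda'_r}2$.

\begin{prop}\label{prop:count}
Let $M$ have type $\nu\in\P_{k,n}$. To each subgroup $N\subset M$ one can attach a
honeycomb $H(N)$, whose boundaries are the types of $N$, $M/N$ and $M$, so that for every
honeycomb $H$ with boundaries $\lambda,\mu,\nu$,
\[
\#\{N: H(N)=H\}=p^{\eta(\nu)-\eta(\lambda)-\eta(\mu)}\,\fug(H)\big|_{t=1/p}.
\]
\end{prop}

The special case $pN=0$ will give

\begin{prop}\label{prop:pieri}
For $0\le m\le k$ and $h\in\Lambda_{k,n}$, one has $e_m\times h=e_mh$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a group of type $\rho\in\P_{k,n}$, consider the pairs of subgroups $N\subset N'$ such
that $N$, $N'/N$ and the quotient by $N'$ have types $\lambda$, $\mu$ and $\nu$. Count
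them with Proposition~\ref{prop:count}, choosing either $N'$ first or $N$ first. After
cancelling $p^{\eta(\rho)-\eta(\lambda)-\eta(\mu)-\eta(\nu)}$ we get
\[
\sum_{\sigma\in\P_{k,n}}Z^{\lambda,\mu}_\sigma Z^{\sigma,\nu}_\rho
=\sum_{\tau\in\P_{k,n}}Z^{\lambda,\tau}_\rho Z^{\mu,\nu}_\tau
\]
at $t=1/p$. This holds for every prime, hence in $\QQ(t)$, so $\times$ is associative.

Let $S$ be the vector space of those $f\in\Lambda_{k,n}$ such that $f\times h=fh$ for all
$h$. If $f,g\in S$, then
\[
(fg)\times h=(f\times g)\times h=f\times(g\times h)=fgh,
\]
so $fg\in S$. By Proposition~\ref{prop:pieri}, $S$ contains $e_0=1,e_1,\dots,e_k$.
Therefore $S=\Lambda_{k,n}$.
\end{proof}

Section~\ref{sec:vertex} interprets the fugacity of one vertex.
Proposition~\ref{prop:count} is proved in Section~\ref{sec:groups} and
Proposition~\ref{prop:pieri} in Section~\ref{sec:pieri}. Appendix~\ref{app:ex} lists the
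subgroups in the example above. From now on $p$ is fixed, $t=1/p$, and all vector spaces
are finite-dimensional over $\FF_p$.

\section{Fugacities as numbers of subspaces}\label{sec:vertex}
Recall three standard facts about a vector space $Q$ of dimension $d$. For $0\le c\le d$,
it has $p^{c(d-c)}\binom dc_t$ subspaces of dimension $c$. The probability that $c$
uniformly random vectors in it are linearly independent is $\varphi_d/\varphi_{d-c}$.
Finally, for any subspace $I\subset Q$,
\begin{equation}\label{eq:mobius}
\sum_{I\subset U\subset Q}(-1)^u p^{\binom u2}=
\begin{cases}1&I=Q,\\0&I\ne Q,\end{cases}
\qquad\text{where } u=\dim Q/U.
\end{equation}
This last formula gives the M\"obius function of the lattice of subspaces
\cite[Example~3.10.2]{Sta}.

\begin{lem}\label{lem:vertex}
Let $\omega=(j,i,j',i',j'',i'')$ be balanced labels, and let $X,Y$ be subspaces of a
vector space $W$ with
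\[
\dim X/(X\cap Y)=j,\qquad \dim Y/(X\cap Y)=j'',\qquad \dim W/(X+Y)=i''.
\]
The number of $j'$-dimensional subspaces $K\subset W$ with $K\cap X=K\cap Y=0$ is
\[
p^{j'(\dim W-j')}\fug(\omega).
\]
\end{lem}

\begin{proof}
Put $z=\dim X\cap Y$ and $d=\dim W-j'$. By \eqref{eq:balance}, $d=z+i+j=z+i'+j''$. Call
a linear map on $W$ \emph{good} if it is injective on $X$ and injective on $Y$. The
subspaces $K$ are the kernels of the good surjections $W\to\FF_p^d$, and each of them
occurs $|GL_d(\FF_p)|=p^{d^2}\varphi_d$ times.

We first count all good maps $W\to U$, where $U\subset\FF_p^d$ has codimension $u$. Since
$\dim X=d-i$ and $\dim Y=d-i'$, there are none unless $u\le\min(i,i')$. In that case,
choose a basis of $X\cap Y$, add $j$ vectors to span $X$ and $j''$ vectors to span $Y$,
and complete to a basis of $W$. A map is good exactly when the images of the first $z$
vectors are independent and, modulo their span, the images of each of the next two
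batches are independent. So the number of good maps $W\to U$ is
\[
p^{(d+j')(d-u)}\cdot
\frac{\varphi_{d-u}}{\varphi_{i+j-u}}\cdot
\frac{\varphi_{i+j-u}}{\varphi_{i-u}}\cdot
\frac{\varphi_{i+j-u}}{\varphi_{i'-u}}.
\]
Now sum \eqref{eq:mobius} over all good maps $W\to\FF_p^d$, taking for $I$ the image. The
number of subspaces $K$ is found to be
\[
\frac1{p^{d^2}\varphi_d}\sum_{u=0}^{\min(i,i')}(-1)^u p^{\binom u2}\cdot
p^{u(d-u)}\frac{\varphi_d}{\varphi_u\,\varphi_{d-u}}\cdot
p^{(d+j')(d-u)}\frac{\varphi_{d-u}\,\varphi_{i+j-u}}{\varphi_{i-u}\,\varphi_{i'-u}}.
\]
The exponents of $p$ add up to $j'd-j'u-u(u+1)/2$, so this is $p^{j'd}$ times
\eqref{eq:fug}, term by term.
\end{proof}

We record two special cases:
\begin{equation}\label{eq:special}
\fug(\omega)=1\quad\text{if }j'=0,\qquad\qquad
\fug(\omega)=\binom{i''}{j'}_{\!t}\quad\text{if }j''=0.
\end{equation}
In the first case only $K=0$ is counted. In the second we may take $Y=0$. Each of the
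$p^{j'(i''-j')}\binom{i''}{j'}_t$ subspaces of dimension $j'$ in $W/X$ is then the image
of exactly $p^{jj'}$ subspaces $K$.

\begin{ex*}
When all six labels are $1$, we count the lines of $\FF_p^3$ other than two given ones.
There are $p^2+p-1=p^2(1+t-t^2)$ of them.
\end{ex*}

\section{Subgroups as honeycombs}\label{sec:groups}

\subsection{The socle filtration}
For an abelian group $L$, write $L[p^s]=\{x\in L:p^sx=0\}$. In order to treat zero parts
like all others, we realize the group $M$ of type $\nu$ as
\[
M=pG,\qquad G=\bigoplus_{\ell=1}^k\ZZ/p^{\nu_\ell+1}\ZZ .
\]
Consider a chain $0=N_0\subset N_1\subset\cdots$ of subgroups of $M$ with
$pN_{s+1}\subset N_s$. Put $G^s=G/N_s$. The vector space $V^s=G^s[p]$ has two subspaces
\[
A^s=\text{image of }V^{s-1}\text{ in }G^s,\qquad B^s=N_{s+1}/N_s,
\]
where $A^0=0$. Call the chain \emph{admissible} if $A^s\cap B^s=0$ for all $s$.

Admissibility says that for $s\ge1$, any $x\in N_{s+1}$ with $px\in N_{s-1}$ lies in
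$N_s$. This holds for the \emph{socle filtration} $N_s=N[p^s]$ of a subgroup
$N\subset M$. Conversely, it implies by induction on $s$ that the elements of
$N_{s+1}\setminus N_s$ have order exactly $p^{s+1}$, so that the chain is the socle
filtration of its union. Thus subgroups of $M$ are in bijection with admissible chains.

For a subspace $U\subset V^s$, put $U_r=U\cap p^rG^s$. Then
$U=U_0\supset U_1\supset\cdots\supset U_n=0$. Let $v^s_r$, $a^s_r$, $b^s_r$ be the
dimensions of $V^s_r$, $A^s_r$, $B^s_r$.

\begin{lem}\label{lem:step}
For all $r,s\ge0$,
\[
a^{s+1}_r=v^s_r-b^s_r,\qquad v^{s+1}_r-a^{s+1}_r=b^s_{r+1}.
\]
\end{lem}

\begin{proof}
We have $G^{s+1}=G^s/B^s$, and $V^{s+1}_r$ consists of the classes of those
$x\in p^rG^s$ for which $px\in B^s$. Since $pB^s=0$, the element $px$ depends only on the
class of $x$. This defines a surjection of $V^{s+1}_r$ onto
$B^s\cap p^{r+1}G^s=B^s_{r+1}$. The class of $x$ lies in $A^{s+1}=V^s/B^s$ if and only if
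$px=0$, that is, $x\in V^s_r$. So the kernel is $A^{s+1}_r$, and it is isomorphic to
$V^s_r/B^s_r$.
\end{proof}

\subsection{From subgroups to honeycombs}\label{sec:HN}
Let $N\subset M$ have type $\lambda$, let $M/N$ have type $\mu$, and take the socle
filtration of $N$. The labels of $H(N)$ at $(r,s)$ are defined as follows, with the
superscript $s$ omitted:
\begin{equation}\label{eq:labels}
\begin{aligned}
i&=\dim V_r/(B_r+V_{r+1}),\qquad & j&=\dim V_{r+1}/(A_{r+1}+B_{r+1}),\\
i'&=\dim V_r/(A_r+B_r), & j'&=\dim B_r/B_{r+1},\\
i''&=\dim V_r/(A_r+V_{r+1}), & j''&=\dim A_r/A_{r+1}.
\end{aligned}
\end{equation}
Let $\Delta$ be the difference operator $(\Delta f)_r=f_r-f_{r+1}$. Since $A\cap B=0$,
\[
i=\Delta(v-b),\quad i''=\Delta(v-a),\quad j'=\Delta b,\quad j''=\Delta a,\quad
i'-j=\Delta(v-a-b).
\]
The labels are therefore balanced. The first equality in \eqref{eq:match} holds by
definition, and the other two are obtained by applying $\Delta$ to Lemma~\ref{lem:step}.

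We turn to the boundaries. Since $N\subset pG$, the group $G/N$ has exactly $k$ nonzero
cyclic summands. As $p(G/N)=M/N$, their orders are the $p^{\mu_\ell+1}$. Reading
dimensions off the cyclic decompositions of $G$, $G/N$ and $N$, we get
\begin{equation}\label{eq:ends}
v^0_r=\nu'_r,\qquad v^s_r=\mu'_r\ \text{ whenever }N_s=N,\qquad
b^s_0=b^s_1=\lambda'_{s+1},
\end{equation}
where $b^s_0=b^s_1$ because $B^s\subset pG^s$.
\begin{itemize}
\item Condition \eqref{eq:S} follows from $v^0_r=\nu'_r$ and $A^0=0$.
\item We have $v^s_0-a^s_0=\lambda'_s$: both sides are $k$ if $s=0$, and both are
$b^{s-1}_1$ otherwise. So $i'_{0,s}=\lambda'_s-\lambda'_{s+1}$ and
$j'_{0,s}=b^s_0-b^s_1=0$, which is \eqref{eq:NW}.
\item Lemma~\ref{lem:step} and admissibility give
$(v-a)^{s+1}_r=b^s_{r+1}\le(v-a)^s_{r+1}$. For $r+s\ge n$ it follows that
$b^s_r\le(v-a)^s_r\le v^0_{r+s}=0$. In this region all labels therefore vanish except
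$i=j''=\Delta v$. By \eqref{eq:match} this number does not depend on $s$, and by
\eqref{eq:ends} it is $m_r(\mu)$ for large $s$. This is \eqref{eq:NE}.
\end{itemize}
So $H(N)$ is a honeycomb with boundaries $\lambda,\mu,\nu$.

\subsection{From honeycombs to subgroups}\label{sec:fibre}
A row of a honeycomb is determined by its labels $i''$, $j''$ and $j'$. Indeed
\eqref{eq:balance} then gives $i$, and it gives $i'$ and $j$ through
\begin{equation}\label{eq:row}
i'_{r,s}=\sum_{r'\ge r}(i''_{r',s}-j'_{r',s}),\qquad j_{r,s}=i'_{r+1,s}.
\end{equation}
The labels $i''$ and $j''$ come from the row below by \eqref{eq:match}, or from $\nu$ by
\eqref{eq:S}. In particular, a honeycomb is determined by $\nu$ and its labels $j'$.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Fix a honeycomb $H$ with boundaries $\lambda,\mu,\nu$. We construct the admissible chains
with honeycomb $H$, making one choice at each lattice point.

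Suppose that $N_0,\dots,N_s$ have been chosen so that \eqref{eq:labels} reproduces the
rows of $H$ below row $s$. Then $V=V^s$ and $A=A^s$ are known, and the labels $i'',j''$
that they define in row $s$ are those of $H$. This follows from \eqref{eq:S} if $s=0$,
and from Lemma~\ref{lem:step} and \eqref{eq:match} otherwise. Choosing $N_{s+1}$
therefore amounts to choosing a subspace $B\subset V$ with
\[
A\cap B=0,\qquad \dim B_r/B_{r+1}=j'_{r,s}\quad\text{for all }r.
\]
The inclusion $N_{s+1}\subset M$ is automatic, because $j'_{0,s}=0$ forces
$B\subset pG^s$.

Starting from $B_n=0$, we choose $B_{n-1},\dots,B_0=B$ in turn. Once $B_{r+1}$ is chosen,
put
\[
W=V_r/B_{r+1},\qquad X=V_{r+1}/B_{r+1},\qquad Y=(A_r+B_{r+1})/B_{r+1}.
\]
We must pick a subspace $K=B_r/B_{r+1}$ of $W$ of dimension $j'_{r,s}$. The condition
$B_r\cap V_{r+1}=B_{r+1}$ reads $K\cap X=0$. Since $B_{r+1}\cap A=0$, the condition
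$B_r\cap A=0$ reads $K\cap Y=0$. Moreover $X\cap Y=(A_{r+1}+B_{r+1})/B_{r+1}$, so that
\begin{align*}
\dim X/(X\cap Y)&=v_{r+1}-a_{r+1}-b_{r+1}=j_{r,s}&&\text{by \eqref{eq:row}},\\
\dim Y/(X\cap Y)&=a_r-a_{r+1}=j''_{r,s},\\
\dim W/(X+Y)&=\dim V_r/(A_r+V_{r+1})=i''_{r,s}.
\end{align*}
By Lemma~\ref{lem:vertex} there are $p^{j'_{r,s}(v^s_r-b^s_r)}\fug(\omega_{r,s})$ choices
for $B_r$. This number depends only on $H$, since $v^s_r$ and $b^s_r$ are the sums of
$i''+j''$ and of $j'$ over the points $(r',s)$ with $r'\ge r$. It equals $1$ if
$r+s\ge n$. Hence
\[
\#\{N:H(N)=H\}=p^E\fug(H),\qquad E=\sum_{r,s\ge0}j'_{r,s}(v^s_r-b^s_r).
\]

If there is no such $N$, then $\fug(H)=0$ and we are done. Otherwise we compute $E$ using
one of them. Adding the two equalities of Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:drop}
v^s_r-v^{s+1}_r=b^s_r-b^s_{r+1}=j'_{r,s}.
\end{equation}
Since $\binom x2-\binom{x-c}2=cx-\binom{c+1}2$, it follows that
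\[
j'_{r,s}(v^s_r-b^s_r)=
\left[\binom{v^s_r}2-\binom{v^{s+1}_r}2\right]-
\left[\binom{b^s_r}2-\binom{b^s_{r+1}}2\right].
\]
The first bracket telescopes in $s$ and the second in $r$. By \eqref{eq:ends} and
$\nu'_0=\mu'_0$, we conclude that $E=\eta(\nu)-\eta(\mu)-\eta(\lambda)$.
\end{proof}

\section{Pieri rule}\label{sec:pieri}

\begin{proof}[Proof of Proposition~\ref{prop:pieri}]
We may assume that $\lambda=(1^m)$ lies in $\P_{k,n}$, since otherwise $e_m=0$ in
$\Lambda_{k,n}$. As $p$ is arbitrary, it suffices to compute $Z^{\lambda,\mu}_\nu$ at
$t=1/p$. By Proposition~\ref{prop:count}, only honeycombs of the form $H(N)$ contribute.

A subgroup $N\subset M$ of type $(1^m)$ is just an $m$-dimensional subspace $B^0$ of
$V^0_1=M[p]$. Here $N_1=N$, so $j'_{r,s}=0$ for $s\ge1$. By \eqref{eq:ends} and
\eqref{eq:drop}, the quotient $M/N$ has type $\mu$ if and only if
\[
j'_{r,0}=\dim B^0_r/B^0_{r+1}=\nu'_r-\mu'_r\qquad\text{for all }r\ge1.
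\]
Since $\dim V^0_r/V^0_{r+1}=m_r(\nu)$, such subspaces exist exactly when
$0\le\nu'_r-\mu'_r\le m_r(\nu)$ for all $r\ge1$ and $|\nu|=|\mu|+m$. They all have the
same labels $j'$, hence the same honeycomb by Section~\ref{sec:fibre}. In it $j''=0$ in
row $0$ and $j'=0$ in the other rows, so by \eqref{eq:special} its fugacity is
$\prod_{r\ge1}\binom{m_r(\nu)}{\nu'_r-\mu'_r}_t$. In all cases $Z^{\lambda,\mu}_\nu$ is
thus the coefficient of $P^\nu$ in \eqref{eq:pieri}.
\end{proof}

\appendix
\section{Example of the count}\label{app:ex}
We return to $\lambda=\mu=(2,1,0)$ and $\nu=(3,2,1)$, for which
$\eta(\nu)-\eta(\lambda)-\eta(\mu)=2$. Write
$M=\langle x\rangle\oplus\langle y\rangle\oplus\langle z\rangle$, where $x,y,z$ have
orders $p^3,p^2,p$. Then
\[
V^0_1=\langle p^2x,py,z\rangle,\qquad V^0_2=\langle p^2x,py\rangle,\qquad
V^0_3=\langle p^2x\rangle .
\]

In the first honeycomb, $j'=1$ at $(3,0)$, $(2,0)$ and $(1,1)$. Row $0$ forces
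$N_1=\langle p^2x,py\rangle$. Modulo $N_1$ we have $V^1_1=\langle px,y,z\rangle$, and
$B^1$ is any line in it other than $V^1_2=\langle px\rangle$ and
$A^1_1=\langle z\rangle$. This gives $p^2+p-1=p^2(1+t-t^2)$ subgroups.

In the second honeycomb, $j'=1$ at $(3,0)$, $(1,0)$ and $(2,1)$. Row $0$ allows the $p$
groups $N_1=\langle p^2x,z+cpy\rangle$ with $0\le c<p$. Modulo $N_1$ we have
$V^1_2=\langle px,py\rangle$, and $B^1$ is any of the $p$ lines in it other than
$A^1_2=\langle py\rangle$. This gives $p^2$ subgroups, in agreement with the fugacity $1$.

\begin{thebibliography}{GWZJ}

\bibitem[GL]{GL}
S.~Gaussent and P.~Littelmann, \emph{One-skeleton galleries, the path model, and a
generalization of Macdonald's formula for Hall--Littlewood polynomials},
Int. Math. Res. Not. (2012), 2649--2707.

\bibitem[GWZJ]{GWZJ}
A.~Gunna, M.~Wheeler and P.~Zinn-Justin, \emph{Structure constants for spin
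Hall--Littlewood functions}, arXiv:2504.19205.

\bibitem[Hal]{Hall}
P.~Hall, \emph{The algebra of partitions}, Proc. 4th Canadian Math. Congress
(Banff, 1957), 1959, 147--159.

\bibitem[Kle]{Klein}
T.~Klein, \emph{The Hall polynomial}, J. Algebra \textbf{12} (1969), 61--78.

\bibitem[KS]{KS}
J.~Kosakowska and M.~Schmidmeier, \emph{The socle tableau as a dual version of the
Littlewood--Richardson tableau}, arXiv:2007.12221.

\bibitem[KT]{KT}
A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I:
proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem[KTW]{KTW}
A.~Knutson, T.~Tao and C.~Woodward, \emph{A positive proof of the Littlewood--Richardson
rule using the octahedron recurrence}, Electron. J. Combin. \textbf{11} (2004), \#R61.

\bibitem[Mac]{Mac}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
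Oxford University Press, 1995.

\bibitem[Sta]{Sta}
R.~P.~Stanley, \emph{Enumerative combinatorics, Volume 1}, 2nd ed.,
Cambridge University Press, 2012.

\bibitem[ZJ]{ZJ}
P.~Zinn-Justin, \emph{Honeycombs for Hall polynomials}, Electron. J. Combin.
\textbf{27} (2020), no.~2, \#P2.23; arXiv:1909.10720.

\end{thebibliography}

\end{document}
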